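# Wave breaking from small data for the sublinear α-SQG sharp front problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study α-SQG patches close to the disc in the sublinear regime $\alpha\in(0,1)$. For $\alpha$ in a dense $G_\delta$ set and every $s<\frac2\alpha-\frac12$, we construct smooth perturbations of the disc, arbitrarily small in $H^s$, which overturn in finite time. The boundary stays smooth and uniformly close to the circle, while its tangent turns through an arbitrarily large angle. Hence the equation for the radial elevation has small solutions whose gradient blows up. The proof combines a resonant compression of the boundary with the dispersive focusing of wave packets at many scales.

## 1 Presentation of the problem

The generalized surface quasi-geostrophic equations are
$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp|D|^{-2+\alpha}\theta,\qquad (t,\zeta)\in\mathbb R\times\mathbb R^2. \tag{1.1}$$
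We take $\alpha\in(0,1)$ throughout. A *patch* is a solution $\theta=\mathbb 1_{D(t)}$, and the unit disc is a stationary one. As long as $\partial D(t)$ is a radial graph $(1+h(t,x))e^{ix}$, the unknown $f=h+h^2/2$ solves the quasi-linear Hamiltonian equation
$$f_t=\partial_x\nabla E_\alpha(f), \tag{1.2}$$
where $E_\alpha$ is the pseudo-energy of the patch [HHM, BCGS].

Montalto, Murgante and Scrobogna [MMS] proved that data of size $\varepsilon$ in $H^s$, with $s$ large, give solutions of (1.2) that stay small for times of order $\varepsilon^{-2}$. They also observed that the known conservation laws do not control the norm needed to continue a solution. This leaves open whether small solutions of (1.2) can break down.

### 1.1 Results of the manuscript

The *turning angle* at a point $\zeta\in\partial D(t)$ is the angle from $i\zeta$ to the tangent, followed continuously in space and time. For a radial graph it equals $-\arctan\big(h_x/(1+h)\big)$.

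**Theorem 1.1 (Wave breaking).** *There is a dense $G_\delta$ set $\mathcal A\subset(0,1)$ with the following property. Let $\alpha\in\mathcal A$, $0\le s<\frac2\alpha-\frac12$ and $\delta,\Theta>0$. Then there are $h_0\in C^\infty(\mathbb T;\mathbb R)$ and $T>0$ with*
$$\|h_0\|_{H^s}<\delta,\qquad T<\|h_0\|_{H^s}^{-6},$$
*such that, on $[0,T]$, the patch with initial elevation $h_0$ has a smooth embedded boundary at distance less than $\delta$ from the unit circle, and at time $T$ its turning angle exceeds $\Theta$ at some point.*

*In particular, if $\Theta\ge\pi/2$ and $\delta<1$, the solution of (1.2) blows up at a time $T_*<T$:*
$$\sup_{t<T_*}\|h(t)\|_{L^\infty}<\delta,\qquad \lim_{t\uparrow T_*}\|h_x(t)\|_{L^\infty}=\infty .$$

The range of $s$ always extends beyond the scaling exponent $3/2$. It contains $s=2$ if $\alpha<4/5$ and $s=3$ if $\alpha<4/7$, and any given $s$ if $\alpha$ is small. In a weaker topology no condition on $\alpha$ is needed.

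**Theorem 1.2.** *Let $\alpha\in(0,1)$, $0<\sigma<\alpha/2$ and $\delta,\Theta>0$. There is a smooth $h_0$ with $\|h_0\|_{C^{1,\sigma}}<\delta$ whose patch stays smooth up to a time $T\le\delta$ at which its turning angle exceeds $\Theta$.*

What blows up is equation (1.2); we do not prove that the curve itself becomes singular. We also do not know whether Theorem 1.1 holds for every $\alpha$, or for every $s$.

#### Ideas of the proof

**Focusing.** A packet of frequency $k$ which focuses dispersively has slope $\mu\tau^{-1/2}$ when it contains about $\tau$ wavelengths. The nonlinearity is cubic at leading order, so we can follow the packet until $\tau$ is a fixed constant. It then turns the tangent by an angle of order $\mu$.

**Accumulation over scales.** We focus $N$ packets of widely separated frequencies at the same place and time. The angles add up to $N\mu$, while the nonlinear effects add up to $N\mu^2$. We make the first quantity large and the second small. This proves Theorem 1.2.

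**Resonant compression.** Such packets are large in $H^s$ for $s>3/2$. To create them we use two small waves whose frequencies, measured by a particle on the boundary, are in ratio $1:2$. These waves compress an arc of the boundary exponentially fast, and raise the frequency of a packet from about $k^\alpha$ to $k$. The initial $H^s$ norm is then about $k^{\alpha(s+1/2)-2}$, which explains the range of $s$.

**Interaction of the packets.** While they approach the focus, the packets transport one another by many wavelengths. We resolve this interaction to all orders on the flat front.

#### Overview of the literature

**Local theory and singularities.** Local well-posedness in Sobolev spaces is proved in [Ga, GP]. Kiselev and Luo [KL] used dispersion to prove ill-posedness in Hölder spaces. Singularities are known for patches touching a wall or each other [KRYZ, GP, JZ]. Gómez-Serrano and Pasquariello [GSP] constructed unbounded self-similar fronts which form a corner when $\alpha\in(7/4,2)$.

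**Small solutions.** Besides [MMS], see [BCGS] for the quadratic lifespan when $\alpha\in(1,2)$, and [HHM] for quasi-periodic solutions. Small localized perturbations of a straight front are global [CGI, AA].

**Energy transfer.** The idea of producing a non-constant transport term by a resonance, when the dispersion is sublinear, is due to Maspero and Murgante [MM]. It was developed for water waves with constant vorticity in [LMMT]. These are the works closest to ours. There, high Sobolev norms grow while low ones stay small, and the question whether breaking follows is raised and left open.

**Overturning and focusing.** Turning of interfaces from large data appears in [CCFGL], and the steepening of Euler patches is studied in [Dr, BH, CDG]. The logarithmic phase in our packets comes from long range scattering [Oz, Ca]. Adding oscillatory layers one scale at a time follows the philosophy of [CMZ]. An accumulation of angles over scales is used for rough Euler patches in [IL].

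## 2 Background on the contour equation

### 2.1 The equation near a smooth front

After a change of the unit of time, and a reflection if necessary, the stream function of a patch is
$$\psi_D=K*\mathbb 1_D,\qquad K(\zeta)=C_\alpha^{-1}|\zeta|^{-\alpha},\qquad C_\alpha=2\Gamma(1-\alpha)\sin\tfrac{\pi\alpha}2 .$$
The velocity is $\oint_{\partial D}K(\zeta-\zeta')\,d\zeta'$. The problem is invariant under $(\zeta,t)\mapsto(\rho\zeta,\rho^\alpha t)$.

A *front* is a smooth family $Z(t,\cdot)$ of counterclockwise embedded closed curves which enclose a constant area. It need not be a solution. It is parametrized by $y\in\mathbb R/(2\pi\rho^{-1}\mathbb Z)$, with $0<\rho\le1$, and we require $J:=|Z_y|\in[\frac12,2]$. All estimates are uniform in $\rho$.

Let $\mathbf n$ be the outer normal and $\mathfrak k$ the curvature. The chart
$$X(t,y,r)=Z+d\,\mathbf n,\qquad r=J\,(d+\mathfrak k d^2/2),$$
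preserves area, so $X_t$ has a stream function $\chi$. For the patch $D(w)$ bounded by $r=w(t,y)$, put $\Phi(w)(y)=(\psi_{D(w)}\circ X-\chi)(y,w(y))$. This patch is a solution if and only if $w_t=\partial_y\Phi(w)$.

Comparing $D(w)$ with the region bounded by the level curve through $X(y,w(y))$ gives
$$\Phi(w)(y)=G(y,w(y))+\int\!\!\int_{w(y)}^{w(y')}K\big(X(y,w(y))-X(y',r')\big)\,dr'dy', \tag{2.1}$$
where $G(\cdot,r)$ is the value of $\Phi$ at the constant $r$. Moreover
$$d\Phi(w)u=-W[w]\,u+\int K\big(X(y,w(y))-X(y',w(y'))\big)\,u(y')\,dy', \tag{2.2}$$
where $\dot y=W[w]$ is the motion of the particles on the boundary. Let $W=W[0]$, let $\Lambda$ have kernel $K(Z(y)-Z(y'))$, and let $N(w)=\Phi(w)-\Phi(0)-d\Phi(0)w$. The equation becomes
$$w_t=\mathfrak f+\mathcal Lw+\partial_yN(w),\qquad \mathcal L=\partial_y(\Lambda-W),\qquad \mathfrak f=\partial_y\Phi(0). \tag{2.3}$$
The front is itself a solution exactly when $\mathfrak f=0$.

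**Definition 2.1.** Let $P\ge2$ and $D_t=\partial_t+W\partial_y$. A front is *$P$-regular* if $|Z(y)-Z(y')|\ge|y-y'|/P$, and if $Z_y$, $W_y$, $\mathfrak f$ are bounded by $P$ after applying at most two derivatives $D_t$ and a large fixed number of derivatives $\partial_y$.

**Notation.** In estimates, $P$ may be replaced by a fixed power of itself from line to line. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $\alpha$, locally uniformly. We write $\tau^{0+}$ for a factor bounded by $C_\eta\tau^\eta$ for every $\eta>0$. We set
$$\gamma=\frac{\alpha(1-\alpha)}{10},\qquad z=y'-y,\qquad q=q_w(y,z)=\frac{w(y+z)-w(y)}z ,$$
and fix an even cut-off $\varpi(z)$ supported in $[-1,1]$ and equal to $1$ near $0$.

**Lemma 2.2 (Structure of the nonlinearity).** *On a $P$-regular front, for $|w|\le1/P$ and $|w_y|\le1$,*
$$N(w)=\int\varpi\,\frac{z}{|z|^{\alpha}}\big(q^3F_1+zq^2F_2+wqF_3\big)dz+w^2F_4(y,w)+\int\frac{1-\varpi}{|z|^{1+\alpha}}F_5\big(y,z,w(y),w(y+z)\big)dz .$$
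*Here $F_1=-\frac{\alpha}{6C_\alpha}J^{-4-\alpha}+O(q^2)$ is a fixed smooth function of $(J,q)$. The functions $F_2,F_3$ depend on $(y,z,w,q)$, and $F_5$ vanishes to second order in its last two arguments. The functions $F_i$ and their derivatives are bounded by $P$.*

*The quadratic part of $N$ is $\nu w^2+w\,\Lambda'w+\Lambda''(w^2)$. The functions $\nu$, $D_t\nu$ and their $y$-derivatives are bounded by $P$. The operators $\Lambda',\Lambda''$ have order $\alpha-1$, with kernels $O(P|z|^{-1-\alpha})$ at infinity.*

*Proof.* For $|z|\le1$ substitute $r'=w(y)+zq'$ in (2.1). The kernel becomes $C_\alpha^{-1}|z|^{-\alpha}\mathsf k(y,z,w,q')$, where
$$\mathsf k=\Big|\int_0^1(X_y+q'X_r)(y+\theta z,w+\theta zq')\,d\theta\Big|^{-\alpha}$$
is smooth. The chart is orthogonal on $r=0$, so $\mathsf k(y,0,0,q')=(J^2+q'^2J^{-2})^{-\alpha/2}$. Integrate in $q'\in[0,q]$, subtract the linear part, and apply Taylor's formula in $w$ and then in $z$. This gives the first term.

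Away from $z=0$, subtracting the linear part leaves at least one derivative of $K$. This gives the last term.

It remains to bound $G_{rr}$. Let $\mathbf v_r(y)=\int K(X(y,r)-X(y',r))X_y(y',r)\,dy'$. By (2.2), $G_r$ equals $\int K(X(y,r)-X(y',r))\,dy'$ minus the $y$-component of $\mathbf v_r-X_t$. The part $-WZ_y$ of $Z_t$ is a reparametrization. It changes $\chi$ by a function linear in $r$, and does not affect $G_{rr}$. The remaining part $D_tZ$ equals $\mathbf v_0$ up to a multiple of $\mathfrak f$.

Thus $G_{rr}$ contains only differences and derivatives of these integrals. When a derivative falls on $X_y(y',r)$ for large $|z|$, integrate by parts in $y'$. All kernels are then $O(P|z|^{-\alpha})$ near $0$ and $O(P|z|^{-1-\alpha})$ at infinity. These orders are preserved by $\partial_y+\partial_{y'}$, and by the time derivative taken with both points moving with the flow. ∎

For the straight front $Z=(y,0)$, equation (2.3) reads
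$$w_t=\partial_y\big(|D|^{\alpha-1}w+N^\flat(w)\big),\qquad N^\flat(w)=\int_{\mathbb R}\int_0^{zq}\big(K(z,r)-K(z,0)\big)\,dr\,dz. \tag{2.4}$$

### 2.2 The linear problem

On the unit circle $\Lambda=m(D)$, and the particles rotate with speed $m(1)$. In their frame the dispersion relation is
$$\omega(p)=p\,m(p),\qquad m(p)=\frac{\Gamma(|p|+\frac\alpha2)}{\Gamma(|p|+1-\frac\alpha2)}\sim|p|^{\alpha-1}.$$

**Lemma 2.3.** *The sequence $\omega$ is odd and strictly increasing, and it is strictly concave for $p\ge0$. If $p>p'\ge1$, then $\omega(p)/\omega(p')$ is strictly increasing in $\alpha$. For $n\ge1$, the sequence $p\mapsto\omega(p)+\omega(n-p)$ is positive, invariant under $p\mapsto n-p$, and strictly decreasing for $p\ge n/2$.*

*Proof.* We have $m(p+1)/m(p)=(2p+\alpha)/(2p+2-\alpha)$, which increases with $\alpha$. For $p\ge0$ the increments $d_p=\omega(p+1)-\omega(p)$ satisfy
$$d_p=\frac{\alpha(2p+1)\,m(p)}{2p+2-\alpha}>0,\qquad \frac{d_{p+1}}{d_p}=\frac{(2p+\alpha)(2p+3)}{(2p+1)(2p+4-\alpha)}<1 .$$
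The last assertion follows from these facts and $d_{-p-1}=d_p$. ∎

## 3 Functional setting

For $\kappa\ge P$ set $\|u\|_\kappa=\|u\|_{L^2}+\kappa^{-4}\|\partial_y^4u\|_{L^2}$. Then $\|\partial_y^iu\|_{L^\infty}\lesssim\kappa^{i+1/2}\|u\|_\kappa$ for $i\le3$. Define
$$\mathfrak B(t)=\|W_y\|_{L^\infty}+\sup_y\int\big|(\partial_y+\partial_{y'})K(Z(y)-Z(y'))\big|\,dy'\le P.$$
The operator $\Lambda$ is symmetric, and its commutators with $\partial_y$ have order $\alpha-1$. Hence
$$\langle\mathcal Lu,u\rangle\le\mathfrak B\|u\|_{L^2}^2,\qquad 2\langle\partial_y^n\mathcal Lu,\partial_y^nu\rangle=-(2n+1)\!\int W_y(\partial_y^nu)^2+O\big(P_n\|u\|_{H^{n-(1-\alpha)/2}}^2\big). \tag{3.1}$$
Here $P_n$ is polynomial in finitely many bounds on the front, and $P_4=P$.

**Lemma 3.1 (Nonlinear estimate).** *Let $|v|\le1/P$ and $|\partial_y^iv|\le\kappa^{i-1}/2$ for $1\le i\le6$. Let $e=\kappa^{3/2}\|u\|_\kappa$ be small, and put*
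$$\mathfrak a=e+\max_{0\le i\le6}\kappa^{1-i}\|\partial_y^iv\|_{L^\infty}.$$
*Suppose that $|q_v|\le q_0$ and $|\partial_y^iq_v|\le\kappa^{i-1}q_1$ for $1\le i\le5$, where $q_0,q_1$ are symmetric in $(y,y')$. Put*
$$\mathfrak b=\sup_y\int|z|^{-\alpha}(q_0+\kappa^{-1}q_1)\,q_1\,dz .$$
*Then $F=N(v+u)-N(v)$ satisfies*
$$|\langle\partial_yF,u\rangle|+\kappa^{-8}|\langle\partial_y^5F,\partial_y^4u\rangle|\le\big[C(\mathfrak b+\kappa^\alpha\mathfrak ae)+P(\mathfrak a+\mathfrak a^2)\big]\|u\|_\kappa^2, \tag{3.2}$$
$$\kappa\|F\|_{L^2}+\|\partial_yF\|_{L^2}\le(C\kappa^\alpha\mathfrak a^2+P\mathfrak a)\|u\|_\kappa. \tag{3.3}$$
*One can always choose $q_0,q_1$ so that $\mathfrak b\lesssim\kappa^\alpha\mathfrak a^2$.*

*Proof.* Let $w=v+u$. By (2.2), $dN(w)U=gU+\int B(y,y')(U(y')-U(y))\,dy'$ with $B$ symmetric. Therefore
$$\langle dN(w)U_y,U\rangle=-\frac12\int g_yU^2+\frac14\iint(\partial_y+\partial_{y'})B\;\big(U(y')-U(y)\big)^2 .$$
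By Lemma 2.2,
$$|g_y|+\int|(\partial_y+\partial_{y'})B|\,dy'\le C\int|z|^{-\alpha}|q_w\,\partial_yq_w|\,dz+P(\mathfrak a+\mathfrak a^2). \tag{3.4}$$
The right side is at most the bracket in (3.2). Since $F=\int_0^1dN(v+\theta u)u\,d\theta$, this bounds $\langle\partial_yF,u\rangle$. It also bounds the contribution of the top order term $dN(w)\partial_y^5u$ of $\partial_y^5F$.

Expand the rest of $\partial_y^5F$ at fixed $z$, by the chain rule and the mean value theorem. Each term contains a factor coming from $u$, and such factors carry at most four derivatives. Estimate the one with most derivatives in $L^2$, using $|z\,\partial_y^iq_u|\le|\partial_y^iu(y)|+|\partial_y^iu(y')|$. Any other factor coming from $u$ has $i\le2$ derivatives. With $\mathsf m=\min(1,|\kappa z|^{-1})$, we have
$$|\partial_y^iq_u|\lesssim e\kappa^i\mathsf m\quad(i\le2),\qquad|\partial_y^iq_v|\lesssim\mathfrak a\kappa^i\mathsf m,\qquad\int|z|^{-\alpha}\mathsf m^2dz\lesssim\kappa^{\alpha-1}.$$

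A term coming from $q^3F_1$ has at least three factors $q$. There are three cases.

- If a derivative falls on $J$, the term has norm at most $P\mathfrak a^2\kappa^4\|u\|_\kappa$.
- Otherwise, if two factors come from $u$, its norm is at most $C\kappa^{\alpha}\mathfrak ae\,\kappa^4\|u\|_\kappa$.
- In the remaining case some $q_v$ is differentiated, and Schur's test gives $C\mathfrak b\kappa^4\|u\|_\kappa$.

The terms coming from $F_2,\dots,F_5$ are at least quadratic in $w(y),w(y')$ and have integrable kernels. They give $P\mathfrak a\kappa^4\|u\|_\kappa$. This proves (3.2). The same bounds, with at most one derivative, give (3.3). For the last claim take $q_0=C\mathfrak a\mathsf m$ and $q_1=\kappa q_0$. ∎

**Lemma 3.2 (Higher derivatives).** *Let $w$ solve (2.3), with $|\partial_y^iw|\le\mathfrak a\kappa^{i-1}$ for $i\le3$ and $\mathfrak a\le1$. For $n\ge5$,*
$$\frac d{dt}\|w\|_{H^n}\le C_n\big(1+\mathfrak B+\kappa^\alpha\mathfrak a^2+P\mathfrak a\big)\|w\|_{H^n}+P_n\big(1+\|w\|_{H^{n-1}}\big)^{C_n}+\|\mathfrak f\|_{H^n}.$$

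*Proof.* The linear part follows from (3.1) and interpolation. In $\partial_y^{n+1}N(w)$, the terms having a factor with $n$ or $n+1$ derivatives are treated as in Lemma 3.1. They involve at most one further derivative, so $P$ does not depend on $n$.

In every other term, put the two most differentiated factors in $L^2$ and $L^\infty$, and use the weight $z$ to save a derivative on the higher one. Sobolev embedding then bounds the term by a polynomial in $\|w\|_{H^{n-1}}$. ∎

We use the local theory of [Ga]: an embedded closed $H^n$ curve, $n\ge3$, generates a unique solution of the contour equation, for a time depending only on its $H^n$ norm and its chord-arc constant. By Lemma 3.2, a smooth solution of (2.3) therefore persists, and stays smooth, as long as the hypotheses of Lemma 3.1 hold. So we only need a priori estimates in $\|\cdot\|_\kappa$.

## 4 Focusing wave packets

### 4.1 Rays

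Let $W(t,y)$ and $c(t,y)\asymp1$ be given for $t_0\le t\le0$, with $W(t,0)=0$. Given $k$ and $\tau(0)\ge1$, define
$$A=\exp\int_t^0W_y(t',0)\,dt',\qquad\kappa=kA,\qquad\tau=\tau(0)+\alpha\int_t^0c(t',0)\kappa^\alpha dt',\qquad L=\frac\tau\kappa. \tag{4.1}$$
A packet will have frequency about $\kappa$ and length about $L$.

Consider the rays of the eikonal equation $S_t+WS_y=c\,S_y^\alpha$, with $\xi=S_y>0$. In the variables $y=LY$ and $\xi^{\alpha-1}=\kappa^{\alpha-1}R$ they solve
$$\begin{aligned}\tfrac d{dt}(\tau Y)&=\dot\tau\,\frac{c(LY)}{c(0)}R+\kappa\big(W(LY)-W_y(0)LY\big),\\ \dot R&=(1-\alpha)\big(W_y(LY)-W_y(0)\big)R-(1-\alpha)\kappa^{\alpha-1}c_y(LY)R^2 .\end{aligned} \tag{4.2}$$
A family of rays labelled by $b\in[\frac12,3]$ is a *fan* if $Y-b$ and $R-b$ are $o(1)$ in every $C^p$ norm in $b$, uniformly in $t$. Here $o(1)$ refers to the limit of large frequencies.

**Lemma 4.1.** *Suppose that the rays form a fan at $t=0$, and that for every $p\ge1$*
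$$\sup_tL^p\|\partial_y^pc\|+\int_{t_0}^0\big(L^p\|\partial_y^{p+1}W\|+\kappa^{\alpha-1}L^{p-1}\|\partial_y^pc\|\big)dt=o(1),$$
*where $\|\cdot\|$ is the supremum over $|y|\le4L$. Then they form a fan on $[t_0,0]$. The value $t_0=-\infty$ is allowed.*

*Proof.* Integrate (4.2) from $0$, as long as $|Y|,|R|\le4$. The second equation gives $R=b+o(1)$. Since $\tau$ decreases in time, the first shows that $Y(t)$ is, up to $o(1)$, a convex combination of $Y(0)$ and values of $R$. Derivatives in $b$ are treated in the same way, by induction on their order. ∎

A fan defines a phase $S$, up to a constant. Let $\varphi(b)$ be smooth and supported in $[1,2]$, with $|\varphi|\le1$ and derivatives $O(\tau(0)^{0+})$. For $0<\mu\le1$ define the amplitude along the rays by
$$a=\mu k^{-2}\varphi(b)\Big(\frac{\xi}{\partial_by}\Big)^{1/2}e^{i\vartheta},\qquad\dot\vartheta=\nu_1c^{1+4/\alpha}\xi^{2+\alpha}|a|^2,\qquad\vartheta|_{t=0}=0 . \tag{4.3}$$
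The real constant $\nu_1$ is defined in (4.6) below. If $A$ is bounded, then $\kappa|a|\lesssim\mu A^2\tau^{-1/2}$ and $|\dot\vartheta|\lesssim|\dot\tau|/\tau$. Thus derivatives $L\partial_y$ of $a$ cost only a factor $\tau^{0+}$.

### 4.2 The approximate solution

**Proposition 4.2.** *Fix $\eta>0$. Let $Z$ be $P$-regular on $[t_0,0]$, with $W(t,0)=0$, and put $c=J^{-\alpha}$. Assume that $\tau(0)$ is large, that $k$ exceeds a large power of $P+|t_0|$, and that*
$$A\le3,\qquad L+\kappa^{\alpha-1}\le k^{-\eta},\qquad\tau\le k^{\alpha(1+\gamma)}.$$
*Starting from a fan at $t=0$, define $S$ and $a$ as above, with $W$ and $c$ replaced by their Taylor polynomials of degree $\lceil10/\eta\rceil$ at $y=0$. Then there is*
$$v=2\operatorname{Re}\big(ae^{iS}+a_2e^{2iS}+a_3e^{3iS}\big),$$
*with the same support as $a$, and with $a_2,a_3$ smaller than $a$ by a factor $O(\tau^{-1})$, such that*
$$\kappa^{1-i}\|\partial_y^iv\|_{L^\infty}\lesssim\mu A^2\tau^{-1/2}\quad(0\le i\le6), \tag{4.4}$$
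$$\kappa^{3/2}\|v_t-\mathcal Lv-\partial_yN(v)\|_\kappa\lesssim\mu A^2\kappa^\alpha\tau^{-3/2-2\gamma}. \tag{4.5}$$

*Proof.* Lemma 4.1 applies for every $p$, because the coefficients are now polynomials. The replacement costs $P\kappa L^{10/\eta}\le k^{-8}$, which is negligible. In this proof the *size* of a function is $\kappa^{3/2}\|\cdot\|_\kappa/(\mu A^2)$, and we omit factors $\tau^{0+}$. Thus $ae^{iS}$ has size $O(1)$. Put $\mathfrak a=\mu A^2\tau^{-1/2}$.

**Step 1 (Linear part).** Near the diagonal the kernel of $\Lambda$ is $K(z)\,c(\frac{y+y'}2)\,(1+O(Pz^2))$. So, at high frequency, $\mathcal L$ has Weyl symbol
$$i\xi\mathsf w+\tfrac12\mathsf w_y+O(P|\xi|^{\alpha-2}),\qquad \mathsf w=c|\xi|^{\alpha-1}-W .$$
We use the standard expansion of such an operator on $ae^{iS}$, whose small parameter is $(\kappa L)^{-1}=\tau^{-1}$. Its first term gives the eikonal equation. Its second says that $a(\partial_by)^{1/2}$ grows at the rate $\frac12\mathsf w_y$ along rays. Since $\dot\xi=\xi\mathsf w_y$, we obtain
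$$(\partial_t-\mathcal L)(ae^{iS})=i\dot\vartheta\,ae^{iS}$$
up to size $\kappa^\alpha\tau^{-2}$.

**Step 2 (Cubic part).** This is a constant multiple of $J^{-4-\alpha}\int\varpi\,(zq)^3|z|^{-2-\alpha}dz$. For $\kappa|z|\le\tau^{1/2}$, replace $(ae^{iS})(y+z)$ by $(ae^{iS})(y)e^{i\xi z}$. The relative error is $(\kappa|z|+\kappa^2z^2)/\tau$. Remove the remaining range of $z$ by a smooth cut-off. For each $z$ the integrand is supported in a set of $y$ of measure $O(L)$. By Minkowski's inequality, the total relative error is at most
$$C\int_0^\infty\min(1,x)^2\min\Big(1,\frac{x+x^2}\tau\Big)\frac{dx}{x^{2+\alpha}}\lesssim\tau^{-(1+\alpha)/2}.$$
Each $y$-derivative costs at most $\kappa$. The main term is
$$c^{1+4/\alpha}\xi^{1+\alpha}\;2\operatorname{Re}\big(\nu_1|a|^2ae^{iS}+\nu_3a^3e^{3iS}\big), \tag{4.6}$$
where $\nu_1,\nu_3$ are real by the symmetry $z\mapsto-z$. After applying $\partial_y$, its first harmonic is cancelled by the choice of $\vartheta$. The errors have size $\kappa^\alpha\tau^{-3/2-\alpha/2}$. The higher order part of $F_1$ contributes $\kappa^\alpha\tau^{-2}$.

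**Step 3 (Terms due to the front).** We keep the term $2\operatorname{Re}(2i\xi\nu a^2e^{2iS})$ of $\partial_y(\nu v^2)$. On oscillating functions $\Lambda'$ and $\Lambda''$ gain $\kappa^{\alpha-1}$. On $\nu|a|^2$ and $\Lambda''|a|^2$, the outer derivative costs $L^{-1}=\kappa/\tau$ instead of $\kappa$. The terms of $F_2,\dots,F_5$ of degree at least three have size $P\mathfrak a^2$. The error is therefore $P\mathfrak a(\kappa^{\alpha-1}+\tau^{-1/2})$.

**Step 4 (Correctors).** For $l=2,3$, the operator $\partial_t-\mathcal L$ acts on $a_le^{ilS}$ as multiplication by $i(l-l^\alpha)c\,\xi^\alpha$, up to terms of order $\kappa^\alpha/\tau+P$. We remove the second and third harmonics by division. The correctors have sizes $P\kappa^{-\alpha}\mathfrak a$ and $\mathfrak a^2$, and the errors they create are bounded by
$$\kappa^\alpha\tau^{-2}+P\mathfrak a\,(\kappa^{-\alpha}+\tau^{-1/2}).$$

Altogether the residual has size at most
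$$\kappa^\alpha\Big[\tau^{-3/2-\alpha/2}+P\tau^{-1/2}\big(k^{-1}+k^{-2\alpha}+k^{-\alpha}\tau^{-1/2}\big)\Big].$$
We have $k\ge\tau^{1/(\alpha(1+\gamma))}$ and $\alpha(1+\gamma)(1+3\gamma)<1$, and $P$ is a small power of $k$. So the bracket is $O(\tau^{-3/2-3\gamma})$. The spare factor $\tau^{-\gamma}$ absorbs $\tau^{0+}$. ∎

## 5 Overturning on a unit time interval

### 5.1 Insertion of one packet

Fix a real bump function $\varphi$ with $\varphi(3/2)=1$. The *standard packet* is the one given by Proposition 4.2 with $Y=R=b$ at $t=0$ and $\tau(0)=\tau_*$. The constant $\tau_*$ and the additive constant in $S$ are chosen in the next proof.

**Proposition 5.1.** *There are $\tau_*,\mu_*,c_*>0$, depending only on $\alpha$, with the following property. Let $Z$ be $P$-regular on $[-1,0]$, with*
$$W(t,0)=0,\qquad|\log A|\le1,\qquad\exp\int_{-1}^0\mathfrak B\,dt\le P .$$
*Fix $\mu\le\mu_*$. Let $k$ exceed a large power of $P/\mu$, assume $\|\mathfrak f\|_{H^4}\le k^{-10}$, and let $v$ be the standard packet. If $w(-1)$ is smooth and*
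$$k^{3/2}\|w(-1)-v(-1)\|_k\le\mu k^{-\alpha(1/2+2\gamma)}, \tag{5.1}$$
*then (2.3) has a smooth solution on $[-1,0]$, and:*

1. *$k^{3/2}\|w-v\|_k\lesssim\mu\tau^{-1/2-\gamma}$.*
2. *At $t=0$ and $y=\frac32L(0)$, the angle from the tangent of $Z$ to the tangent of the new curve is at least $c_*\mu$.*
3. *The particle $y(t)$ through this point satisfies $|y(t)|\lesssim k^{-1}\log\tau$, and*
$$\int_{-1}^0\big|\partial_yW[w](t,y(t))-W_y(t,0)\big|\,dt\le C\mu^2+o(1).$$

*Proof.* Here $\kappa\asymp k$ and $\tau\asymp\tau_*+k^\alpha|t|$, so Proposition 4.2 applies with $\eta=(1-\alpha)/2$. Let $e=k^{3/2}\|w-v\|_k$, where we use the equivalent Hilbert norm. As long as $e\le\mu\tau^{-1/2}$, estimates (3.1), (3.2) and (4.5) give
$$\dot e\le\Big(C\mathfrak B+C\mu^2\frac{|\dot\tau|}\tau+P\tau^{-1/2}+Pk^{\alpha-1}\Big)e+C\mu|\dot\tau|\tau^{-3/2-2\gamma}.$$
The last two terms in the parenthesis have integral $o(1)$. Moreover
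$$\exp\Big(C\int_t^0\mathfrak B\Big)\le\min\big(P,\exp(P|t|)\big)\lesssim\tau(t)^{\gamma/4}.$$
Choose $\mu_*$ so that $C\mu_*^2\le\gamma/4$. Gronwall's inequality gives (1), with a constant independent of $\tau_*$. For $\tau_*$ large this closes the bootstrap.

Choose the constant in $S$ so that $2\operatorname{Re}(i\xi ae^{iS})=-2\xi|a|\asymp-\mu\tau_*^{-1/2}$ at the point in (2). The other contributions to $w_y$ are $O(\mu\tau_*^{-1/2-\gamma})$. The angle equals $-\arctan(w_y/J^2)+o(1)$. So (2) holds if $\tau_*$ is large, and we now fix $\tau_*$.

In the notation of Lemma 3.1, $W[w]-W=\int B\,dy'-g$. By Lemma 2.2 this is $O(k^{\alpha-1}\mu^2\tau^{-1}+Pk^{-1}\tau^{-1/2})$. Integration gives $|y(t)|\lesssim k^{-1}\log\tau$.

The derivative of $W[w]-W$ at the particle is bounded by (3.4). While $\tau$ is bounded, the integral in (3.4) is $O(k^\alpha\mu^2)$. Once $\tau$ exceeds a large constant, the particle is at distance at least $L/4$ from the support of $v$. That integral is then at most
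$$Ck^\alpha\big(e^2+\mu^2\tau^{-2-\alpha}\big)\lesssim\mu^2|\dot\tau|\tau^{-1-2\gamma}.$$
Since also $W_y(t,y(t))-W_y(t,0)=o(1)$, we obtain (3). ∎

### 5.2 Iteration

Given $\Theta$, fix $\mu$ and $N$ such that
$$c_*N\mu\ge\Theta+1,\qquad N\mu^2\ \text{ is small in terms of }\alpha. \tag{5.2}$$
Put $k_0=2$. We use frequencies $k_n=k_1^{Q_n}$, where $1=Q_1\ll Q_2\ll\dots\ll Q_N$ are chosen successively and $k_1\to\infty$.

Start from a front $Z_0$ on $[-1,0]$ with the following properties. Its chord-arc constant, all its derivatives and $\mathfrak B$ are $O(1)$, and its curvature is $O(\rho)$. We have $W(t,0)=0$. The quantities $J-1$, $\log A$, the turning angle and the Sobolev norms of $\mathfrak f$ are as small as we wish. The unit circle, parametrized by its particles, is an example.

Given $Z_{n-1}$, apply Proposition 5.1 with $k=k_n$. Use any datum satisfying (5.1) whose Sobolev norms are each bounded by a power of $k_n$. Let $Z_n$ be the resulting solution, parametrized proportionally to arc length, with the particle of item (3) at $y=0$.

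**Lemma 5.2.** *The fronts $Z_1,\dots,Z_N$ are well defined. The turning angle of $Z_N$ at $t=0$, $y=0$ exceeds $\Theta$. For the last step, no bound on the datum other than (5.1) is needed.*

*Proof.* We prove the following properties of $Z_n$ by induction. The constants $C_n$ do not depend on $k_1$ or $\rho$.

- **(a)** Every derivative is bounded by a power of $k_n$. The chord-arc constant is at most $C_n$, and $J=1+o(1)$.
- **(b)** The modulus of continuity $\Omega(t,z)$ of the unit tangent satisfies
$$\Omega\le C_n\Big(\min(1,\rho z)+\sum_{i\le n}(1+k_i^\alpha|t|)^{-1/2}\min(1,k_iz)\Big).$$
- **(c)** $|\log A|\le Cn\mu^2+o(1)$.
- **(d)** The turning angle at $(0,0)$ is at least $c_*n\mu-o(1)$.

We first show that these imply $\int\mathfrak B\,dt\le C_n\log k_n$. Let $\mathbf t$ be the unit tangent and $s$ the arc length. Then
$$2\big(Z(s')-Z(s)\big)\cdot\big(\mathbf t(s')-\mathbf t(s)\big)=\int_s^{s'}\big(|\mathbf t-\mathbf t(s)|^2-|\mathbf t-\mathbf t(s')|^2\big).$$
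Hence $|(\partial_s+\partial_{s'})K|\le C_n\Omega^2|z|^{-1-\alpha}$. The tangential rate of strain is
$$\int\big(\mathbf t(s)\cdot\mathbf t(s')-1\big)\partial_sK\,ds'+\int(\partial_s+\partial_{s'})K\,ds',$$
and $W_y$ is this rate minus its average. Therefore
$$\mathfrak B\le C_n\int_0^\infty\frac{\Omega^2\,dz}{z^{1+\alpha}}\le C_n\Big(1+\sum_{i\le n}\frac{k_i^\alpha}{1+k_i^\alpha|t|}\Big),$$
which gives the claim. By (5.2), Proposition 5.1 now applies to $Z_n$, with $P$ a power of $k_n$, provided $Q_{n+1}$ is large.

Next we verify (a)–(d) for $Z_{n+1}$. The coefficient of $\|w\|_{H^p}$ in Lemma 3.2 has time integral $O(\log k_{n+1})$. By induction on $p$, every $\|w\|_{H^p}$ is bounded by a power of $k_{n+1}$. Bounds on the derivatives $D_t$ then follow from the formula for the velocity.

At scales below $1/P$ the new curve is a graph of small slope over an almost straight arc. At larger scales the displacement $O(1/k_{n+1})$ is negligible. So the chord-arc constant grows by a bounded factor. The total length changes by a factor $1+o(1)$. This proves (a).

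Property (b) follows from (4.4) and item (1), and (d) follows from item (2). A material element of the new curve has length $(1+O(w_y^2)+o(1))\,dy$. So item (3) shows that $\log A$ changes by at most $C\mu^2+o(1)$, which is (c). ∎

*Proof of Theorem 1.2.* Take the unit circle as $Z_0$. Start each step at a fixed time $-T\in[-1,0)$ with $w=v$; the proofs above are unchanged. The datum added at step $n$ has $C^{1,\sigma}$ norm at most $C_TPk_n^{\sigma-\alpha/2}$. This tends to zero if $Q_n$ is large enough. Lemma 5.2 gives the conclusion, and $T$ is as small as we wish. ∎

## 6 Trains of packets on the flat front

We now choose the data of Section 5.2 so that they can be continued to $t=-\infty$. Assume that $Z_0$ depends on a parameter $\varepsilon$, and that as $\varepsilon\to0$ it converges locally smoothly, modulo rigid motions, to the straight front. The limit $\varepsilon\to0$ is taken with $k_1$ fixed.

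For $t\le-1$, packet number $i$ is described by a velocity $W_i(t,y)$ and a centre $y_i(t)$ with $\dot y_i=W_i(t,y_i)$. It has a fan, a phase $S_i$ and an amplitude $a_i$. These are constructed as in Section 4.1, in the frame of $y_i$, with $c=1$ and with final time $-1$. We shall have
$$\tau_i\asymp k_i^\alpha|t|,\qquad L_i\asymp k_i^{\alpha-1}|t| .$$
The *tube* $i$ is the union of its rays with $b\in[1,2]$.

A function has *order* $\delta$ if it is $O(\delta\tau_1^{0+})$, together with all its derivatives in $\log|t|$, in $(y-y_i)/L_i$, and in an angle $\theta$. A *profile* $V_i(t,y,\theta)$ is a real function supported in tube $i$ which contains only odd harmonics of $\theta$. It has *relative order* $\delta$ if it has order $\delta k_i^{-1}\tau_i^{-1/2}$.

For $V=\sum_iV_i(t,y,S_i)$, the drift induced near $y_j$ by the longer waves is
$$\mathcal W_j[V](y)=\sum_{i<j}\frac1{2\pi}\iint\big(K(y'-y,V_i(y',\theta))-K(y'-y,0)\big)\,d\theta\,dy' .$$
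We call $V=\sum_{i\le n}V_i(t,y,S_i)$ a *train* if the following hold.

- **(T1)** $y_1=0$ and $|y_{i+1}-y_i|\lesssim k_i^{-1}\log k_i$. In particular, tubes $i<j$ are at distance $\asymp L_i$.
- **(T2)** $V_i-2\operatorname{Re}(a_ie^{i\theta})$ has relative order $\tau_1^{-1}$, and $k_i|a_i|\le C\mu\tau_i^{-1/2}$.
- **(T3)** $k_i(\mathcal W_i[V]-W_i)$ has order $\tau_1^{-1}/|t|$ on $|y-y_i|\le4L_i$.
- **(T4)** $V$ solves (2.4) up to a *negligible* error, that is, one which is $O((k_1|t|)^{-M})$ in $H^M$ for every $M$.

All bounds are uniform in $\varepsilon$.

**Proposition 6.1.** *For $k_1$ large and then $\varepsilon$ small, there are trains $V^{(1)},\dots,V^{(N)}$ such that, in Section 5.2, one can take for $Z_n(-1)$ the graph of $V^{(n)}(-1)$ over $Z_0(-1)$. At the last step one may add to $V^{(N)}(-1)$ any smooth function of $H^4$ norm at most $k_N^{-10}$.*

*Proof.* Put $V^{(0)}=0$, and suppose that $V^{(n-1)}$ and $Z_{n-1}$ have been constructed.

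**Step 1 (The new packet).** Let $y_n(-1)$ be the coordinate on $Z_0(-1)$ of the point $y=0$ of $Z_{n-1}(-1)$. By Proposition 5.1(3) it satisfies (T1). Hence $V^{(n-1)}(-1)$ vanishes near this point. There the charts of $Z_{n-1}$ and $Z_0$ differ by a translation, up to an error which tends to $0$ with $\varepsilon$.

Take the standard packet on $Z_{n-1}$, and use its fan, phase and amplitude at $t=-1$ as final data for packet $n$. In (4.3) this replaces $k$ by $\kappa(-1)$ and $\mu$ by $\mu A(-1)^2\le9\mu$. Set $W_n=\mathcal W_n[V^{(n-1)}]$.

Packet $i<n$ contributes to $W_n$ a function of order
$$k_i^{-1}\tau_i^{-1-\alpha}/|t|, \tag{6.1}$$
which varies on the scale $L_i$. So $\partial_yW_n$ has time integral $o(1)$, and Lemma 4.1 applies. By (6.1), (T3) and Gronwall's inequality, $y_n-y_{n-1}$ obeys (T1) for all $t\le-1$.

**Step 2 (Calculus of profiles).** The Taylor term of $N^\flat$ of odd degree $p\ge3$ is a multiple of $\int(w(y+z)-w(y))^p|z|^{1-p-\alpha}dz$. It is therefore a linear combination of the terms
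$$w^{p-l}\,|D|^{p-2+\alpha}(w^l),\qquad1\le l\le p .$$
Slopes are $O(\tau_1^{-1/2})$, and $k_n$ is a fixed power of $k_1$. So any prescribed accuracy requires only finitely many values of $p$.

On a non-zero harmonic of $S_i$, a homogeneous Fourier multiplier has the usual complete expansion in powers of $\tau_i^{-1}$. Its terms are supported in tube $i$, and its remainder is negligible. A zero harmonic of $w^l$ occurs only for even $l$. It is then multiplied by $w^{p-l}$, which is supported in the tubes. Consequently the residual of a sum of profiles is again a sum of profiles, up to a negligible error.

After applying $\partial_y$, the nonlinear terms on tube $j$ are the following.

- Self-interactions. They have relative order $1/|t|$ and are given by (4.6), up to relative order $\tau_1^{-1}/|t|$. For the new packet this error is $\tau_n^{-1}/|t|$.
- The term $-\partial_y(\mathcal W_j[V]V_j)$. It collects all terms which involve a packet $i<j$ and are linear in $V_j$.
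- The other terms involving a packet $i<j$. They have relative order $(k_i/k_j)\tau_j^{-1}\tau_i^{-3}/|t|$.
- The terms involving a packet $i>j$. They have relative order $(k_j/k_i)^3\tau_j^{-1}/|t|$.

The last two bounds follow from $\|V_i\|_{L^2}^2\lesssim k_i^{-3}$ and the separation of the tubes.

**Step 3 (Iteration).** Define
$$\delta_i^{(m)}=(k_i/k_n)^2\,\tau_n^{-1}\tau_1^{-m}.$$
Add to $V^{(n-1)}$ the function $2\operatorname{Re}(a_ne^{iS_n})$ and its third harmonic corrector. By Step 2, the residual has relative order $\delta_i^{(0)}/|t|$ on tube $i$. For $i<n$ this uses $(k_i/k_n)\tau_i^{-1}\lesssim\tau_n^{-1}$.

Suppose that the residual has relative order $\delta_i^{(m)}/|t|$ on each tube. We first correct its first harmonic. Write the correction of $a_i$ in the form (4.3), with an unknown $\phi(t,b)$ in place of $\varphi$. To leading order we must solve, along each ray,
$$\dot\phi=i\mathsf c(t,b)\big(|\varphi|^2\phi+\varphi^2\bar\phi\big)+\mathsf r .$$
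Here $\mathsf c$ is real and of order $1/|t|$, and $\mathsf r$ has order $\delta_i^{(m)}/|t|$. The real-linear map $\phi\mapsto i(|\varphi|^2\phi+\varphi^2\bar\phi)$ is independent of $t$ and has square zero. So the propagator grows only logarithmically. Integrating from $t=-\infty$ gives a solution $\phi$ of order $\delta_i^{(m)}$.

We then remove the harmonics $l\ge3$ by dividing by $i(l-l^\alpha)\xi^\alpha$. These corrections have relative order $\delta_i^{(m)}/\tau_i$.

By (T2) and (T3), the corrections of packet $i$ leave on tube $i$ an error of relative order $\delta_i^{(m+1)}/|t|$. By (6.1) and Step 2, they create on another tube $j$ an error of relative order
$$\frac{k_j}{k_i}\,\frac{\delta_i^{(m)}}{\tau_i|t|}\quad(j>i),\qquad\Big(\frac{k_j}{k_i}\Big)^3\frac{\delta_i^{(m)}}{\tau_j|t|}\quad(j<i).$$
Both are $O(\delta_j^{(m+1)}/|t|)$, because the exponent $2$ in the weights lies between $1$ and $3$. The same bounds show that (T2) and (T3) persist.

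Stop the iteration at an index $m$ which tends to infinity sufficiently slowly with $k_1$. The result $V^{(n)}$ satisfies (T4).

**Step 4 (Matching).** The difference $V^{(n)}-V^{(n-1)}-2\operatorname{Re}(a_ne^{iS_n})$ has relative order $\delta_i^{(0)}$ on tube $i$. At $t=-1$ its norm $k_n^{3/2}\|\cdot\|_{k_n}$ is therefore $O(k_n^{-\alpha+0})$. Passing to the chart of $Z_{n-1}$ costs a fixed power of $k_{n-1}$. So (5.1) holds if $Q_n$ is large and $\varepsilon$ is small, also after the perturbation allowed in the statement. Every Sobolev norm of the datum is bounded by a power of $k_n$. ∎

## 7 The resonant background

In this section constants may depend on $M$ and on the chosen resonance.

**Proposition 7.1.** *Let $M\ge20$. For $\alpha_0$ in a dense subset of $(0,1)$ and all small $\varepsilon>0$, there are $\alpha=\alpha(\varepsilon)\to\alpha_0$, a number $\lambda\asymp\varepsilon^5$, and a front $Z$ on $\mathbb R\times\mathbb T$ with the following properties.*

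1. *Up to a rotation, $Z$ is $O(\varepsilon)$-close to the unit circle and $\mathfrak f=O(\varepsilon^M)$. Both bounds hold with all derivatives, and $Z$ is $P$-regular with $P=O(1)$.*
2. *$W(t,0)=0$, $\ -W_y\le\lambda+C\varepsilon^6$, and $-W_y(t,0)\ge\lambda-C\varepsilon^6$.*
3. *There are quadratic forms $\mathcal Q_t$ with $\frac12\|u\|_{L^2}^2\le\mathcal Q_t(u)\le C\varepsilon^{-22}\|u\|_{L^2}^2$ such that, if $u_t=\mathcal Lu+\partial_yF+\mathcal R$, then*
$$\frac d{dt}\mathcal Q\le(\lambda+C\varepsilon^6)\mathcal Q+2\langle\partial_yF,u\rangle+C\mathcal Q^{1/2}\Big(\varepsilon\|\partial_yF\|_{L^2}+\varepsilon^{-11}\big(\|F\|_{L^2}+\|\mathcal R\|_{L^2}\big)\Big).$$

*Proof.* **Step 1 (Choice of the resonance).** Let $\varrho=2^{1/\alpha}$ and $\omega^\flat(p)=\operatorname{sgn}(p)|p|^\alpha$. For $\ell\in\mathbb Z^2$ put $n=\ell_1+2\ell_2$. The relation $n=\omega^\flat(\ell_1+\varrho\ell_2)$ is equivalent to
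$$\operatorname{sgn}(n)|n|^{1/\alpha}=n+\ell_2(2^{1/\alpha}-2).$$
It holds identically in $\alpha$ only for $\ell\in\{0,\pm e_1,\pm e_2\}$. So for all but countably many $\alpha_*$ it fails for every other $\ell$, the number $2^{1/\alpha_*}$ is irrational, and the function $B$ of Lemma A.1 does not vanish at $\alpha_*$.

Fix such an $\alpha_*$. Take integers $j=(j_1,j_2)$ with $j_1\to\infty$ and $j_2/j_1\to2^{1/\alpha_*}$. By Lemma 2.3 there is $\alpha_0\to\alpha_*$ at which
$$\omega(j_2)=2\omega(j_1).$$
Put $\omega^0=(\omega(j_1),\omega(j_2))$ and $j_0=j_2-2j_1>0$. For $j_1$ large and $0<|\ell_1|+|\ell_2|\le M$, we have $\ell\cdot j\ne0$, and
$$\ell\cdot\omega^0\ne\omega(\ell\cdot j)\quad\text{unless }\ell\in\{\pm e_1,\pm e_2\}. \tag{7.1}$$
Fix such a $j$, and let $\alpha$ be close to $\alpha_0$.

**Step 2 (Lindstedt series).** In the frame rotating with speed $m(1)$, equation (1.2) has the form $f_t=\partial_x(m(D)f+\Psi_{\ge2}(f))$, with $\Psi_{\ge2}$ at least quadratic. We seek
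$$g=\sum_{\ell\ne0}g_\ell e^{i\ell\cdot\theta},\qquad\theta=jx+\hat\omega t,\qquad g_{\pm e_i}=\varepsilon_i .$$
The equations are $(\ell\cdot\hat\omega-\omega(\ell\cdot j))g_\ell=(\ell\cdot j)\Psi_{\ge2}(g)_\ell$. Their coefficients are real, because $\Psi_{\ge2}$ commutes with $x\mapsto-x$.

By (7.1) they can be solved in powers of $(\varepsilon_1,\varepsilon_2)$ up to degree $M$. The equations for $\ell=e_1,e_2$ determine $\hat\omega$. Each $g_\ell$ is real and divisible by $\varepsilon_1^{|\ell_1|}\varepsilon_2^{|\ell_2|}$. Take $\varepsilon_1=\varepsilon$ and $\varepsilon_2=\varepsilon^3$. Then $\hat\omega=\omega^0+O(\varepsilon^2)$, and the coefficient of $\varepsilon^n$ contains only harmonics with
$$|\ell|_*:=|\ell_1|+3|\ell_2|\le n .$$

**Step 3 (Averaging the particle motion).** The particle velocity $U(\theta)$ is even and has the same structure. Set $x=y+c_0t+\beta(\theta)$, where from now on $\theta=jy+\tilde\omega t$ and $\tilde\omega=\hat\omega+c_0j$. The velocity $W$ in the variable $y$ satisfies
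$$(1+j\cdot\partial_\theta\beta)W+c_0+\tilde\omega\cdot\partial_\theta\beta=U(\theta+j\beta).$$
For $0<|\ell|_*\le5$, the divisor $\ell\cdot\omega^0$ vanishes at $\alpha_0$ only if $\ell=\pm(-2,1)$. Hence there are $c_0=O(\varepsilon^2)$ and an odd $\beta=O(\varepsilon)$ such that
$$W=\varepsilon^5\mathsf b\cos(\theta_2-2\theta_1)+O(\varepsilon^6).$$
By Lemma A.1, $\mathsf b\ne0$ if $j_1$ was chosen large enough.

The quantity $\tilde\omega_2-2\tilde\omega_1=\omega(j_2)-2\omega(j_1)+O(\varepsilon^2)$ is continuous in $\alpha$. By Lemma 2.3 it vanishes at some $\alpha(\varepsilon)\to\alpha_0$. For this value of $\alpha$ we have $\theta_2-2\theta_1=j_0y$.

Let $Z$ be the curve $f=g$, parametrized by $y$. The function $W$ in (2.3) agrees with the one above up to $O(\varepsilon^M)$. Put $\lambda=\varepsilon^5|\mathsf b|j_0$. An interval of length $C\varepsilon$ around an attracting zero of $\mathsf b\cos(j_0y)$ is forward invariant, so it contains a complete trajectory. Moving the origin of $y$ to this trajectory gives (1) and (2). This translation does not affect (3), which we prove before making it.

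**Step 4 (Second order divisors).** We claim that at $\alpha_0$, for $0<|\ell|_*\le5$ and non-zero integers $p,p'$, the system
$$p+p'=\ell\cdot j,\qquad\omega(p)+\omega(p')=\ell\cdot\omega^0 \tag{7.2}$$
has only the *trivial* solutions $\ell=\pm e_i\pm e_{i'}$, $\{p,p'\}=\{\pm j_i,\pm j_{i'}\}$, with matching signs.

We may assume $\ell\cdot j>0$. By Lemma 2.3 there is at most one unordered solution, even if zero values are allowed. Extend $\omega$ linearly between the integers. The cases are as follows.

- For $\ell=e_1,e_2$, the solution is $\{\ell\cdot j,0\}$, which is excluded.
- For $\ell=2e_1$ and $\ell=e_2\pm e_1$, the solution is trivial.
- For $\ell=(n,0)$ with $n\ge3$, we have $\omega(p)+\omega(p')\le2\omega(nj_1/2)<n\omega(j_1)$.
- For $\ell=(2,1)$, we have $\omega(p)+\omega(p')\le2\omega(j_1+j_2/2)<2\omega(j_2)=\ell\cdot\omega^0$.
- For $\ell=(-2,1)$, we have $\omega(p)+\omega(p')>0=\ell\cdot\omega^0$.

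**Step 5 (Normal form for the quadratic form).** We first work with functions of zero average. Let $\mathcal S_n^d$ be the class of real symmetric operators $\sum_{|\ell|_*\le n}e^{i\ell\cdot\theta}\mathsf a_\ell(D)$, where the $\mathsf a_\ell$ are symbols of order $d$. The coefficient of $\varepsilon^n$ in $\Lambda$ belongs to $\mathcal S_n^{\alpha-1}$. A form is called even or odd according to its parity under $(\theta,u(y))\mapsto(-\theta,u(-y))$. By reversibility, the time derivative of an even form along $u_t=\mathcal Lu$ is odd.

Put $\mathsf c_i=\int u\cos\theta_i$ and $\mathsf s_i=\int u\sin\theta_i$. Let $\phi_i$ be the pull-back to $y$ of the density $\varepsilon_i^{-1}\partial_{\theta_i}g\,dx$. It has zero average and solves $\partial_t\phi_i=\mathcal L\phi_i+O(\varepsilon^{M-3})$. Let $I_i(u)$ be the multiple of $\langle u,\partial_y^{-1}\phi_i\rangle$ whose leading term is $\mathsf c_i$. It is even. Since $\Lambda-W$ is symmetric, $\dot I_i=O(\varepsilon^{M-3})\|u\|_{L^2}$.

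We construct even operators $\mathsf S_n\in\mathcal S_n^{\alpha-1}$ for $n\le4$, and $\mathsf S_5\in\mathcal S_5^0$, such that $\mathsf S=\sum\varepsilon^n\mathsf S_n$ satisfies
$$\frac d{dt}\langle(1+\mathsf S)u,u\rangle=-\int W_yu^2+\sum_{i,i'}r_{ii'}I_i\,\mathsf s_{i'}+O(\varepsilon^6)\|u\|_{L^2}^2,\qquad r_{ii'}=O(\varepsilon^2). \tag{7.3}$$
The transport term gives $-\int W_yu^2$, and its commutator with $\mathsf S$ is $O(\varepsilon^6)$. The rest of the derivative is the form of the operator
$$\partial_t\mathsf S+[\mathsf S,\partial_y\Lambda]+[\partial_y,\Lambda](1+\mathsf S).$$
Its term of order $\varepsilon^n$ is $\partial_t\mathsf S_n+[\mathsf S_n,i\omega(D)]+\mathsf R_n$, where $\mathsf R_n\in\mathcal S_n^{\alpha-1}$ is odd and known from the previous orders. We treat its harmonics separately.

The harmonic $\ell=0$ of $\mathsf R_n$ vanishes, since the form of a Fourier multiplier is even.

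For $\ell\ne0$ the divisors are $\ell\cdot\tilde\omega-\omega(p)-\omega(\ell\cdot j-p)$. If $\ell\ne\pm(-2,1)$, they tend to $\ell\cdot\tilde\omega\ne0$ as $|p|\to\infty$. By Step 4 they are then bounded away from zero, except at the trivial solutions. If $\ell=\pm(-2,1)$, which requires $n=5$, they form a non-vanishing elliptic symbol of order $\alpha-1$. So we can remove all entries of $\mathsf R_n$ except the trivial ones.

What remains is an odd form in the variables $\mathsf c_i,\mathsf s_i$, hence a combination of the products $\mathsf c_i\mathsf s_{i'}$. Such a product occurs only if $n\ge|e_i|_*+|e_{i'}|_*$. Replace $\mathsf c_i$ by $I_i$. The coefficient of $\varepsilon^{n'}$ in $I_i$ has harmonics with $|\ell|_*\le n'+|e_i|_*$. So the difference can be included in the later $\mathsf R_{n+n'}$. This proves (7.3).

For general $u$, write $u=u_0+u^\perp$, where $u_0$ is the average, and define
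$$\mathcal Q(u)=\langle(1+\mathsf S)u^\perp,u^\perp\rangle+\varepsilon^{-10}\sum_iI_i(u^\perp)^2+\varepsilon^{-22}u_0^2 .$$
The terms $r_{ii'}I_i\mathsf s_{i'}$ are $O(\varepsilon^7)\mathcal Q$. So are the contributions of $\dot I_i$, and of the source $u_0\mathcal L1=O(\varepsilon u_0)$. The terms containing $F$ and $\mathcal R$ are read off from the definition of $\mathcal Q$. This proves (3). ∎

## 8 Energy estimates and proof of Theorem 1.1

**Choice of the parameters.** We may assume $s>3/2$. Let $\alpha$ range over a small interval on which $(\alpha+2\eta)(s+\frac12)\le2-\eta$, for some small $\eta>0$. Set
$$\rho=\varepsilon^{Q_0},\qquad M=20Q_0,$$
with $Q_0$ large in terms of $\eta$ and the interval. Choose $\alpha_0$ in this interval as in Proposition 7.1, and let $Z$ be the corresponding front. The remaining parameters are chosen in this order:

1. $\mu$ and $N$ as in (5.2), and then $Q_2,\dots,Q_N$;
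2. a large $M'$, and then a large $Q'$;
3. a large $k_1$;
4. a small $\varepsilon$.

We write $C_*$ for a power of $k_1$ whose exponent does not depend on $M'$, $Q'$ or $\varepsilon$.

The front $Z_0(t,y)=\rho^{-1}Z(\rho^\alpha t,\rho y)$ satisfies the assumptions of Sections 5.2 and 6. Let $V=V^{(N)}$ be the train given by Proposition 6.1. In the original variables put
$$t_2=-\rho^\alpha,\qquad t_1=-\rho^\alpha k_1^{Q'} .$$
Let $A$ be as in (4.1), normalized by $A(t_1)=1$, and define $t_0$ by $A(t_0)=\rho^{1-\alpha-2\eta}$. By Proposition 7.1(2),
$$|t_0|\asymp\varepsilon^{-5}\log(1/\varepsilon). \tag{8.1}$$

**The approximate solution.** On $[t_1,t_2]$ let $v=\rho V(t/\rho^\alpha,y/\rho)$. On compactly supported smooth functions, equation (2.3) for $Z_0$ converges to (2.4) in $H^4$ as $\varepsilon\to0$, by Lemma 2.2. So the rescaled residual of $v$ is negligible, up to a term which tends to $0$ with $\varepsilon$.

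At time $t_1$ the centre of each packet is at distance $o(L_i)$ from the origin, by (T1). Its rays therefore form a fan centred at $y=0$. Use its phase and amplitude as final data in Proposition 4.2, on the front $Z$ and the interval $[t_0,t_1]$, with $k\asymp k_i/\rho$. The hypotheses hold for large $Q_0$ and small $\varepsilon$. Indeed, with constants independent of $\varepsilon$,
$$\tau_i=O(\varepsilon^{-5}\rho^{-\alpha}),\qquad\kappa_i\gtrsim\rho^{-\alpha-2\eta},\qquad L_i=O(\varepsilon^{-5}\rho^{2\eta}).$$
On $[t_0,t_1]$ let $v$ be the sum of these $N$ packets.

On both intervals write $\kappa=\rho^{-1}k_NA$ and $\tau=\tau_1$. Then $\kappa_i^\alpha/\tau_i\asymp|\dot\tau|/\tau$ for every $i$.

A cubic interaction between two different packets requires $\kappa|z|\ge\tau/C_*$. It therefore gains a factor $C_*\tau^{-1-\alpha}$. The interactions coming from $F_2,\dots,F_5$ are bounded as in Step 3 of Proposition 4.2. So on $[t_0,t_1]$ the residual $\mathcal R$ of $v$, including $\mathfrak f$, satisfies
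$$A^{-2}\kappa^{3/2}\|\mathcal R\|_\kappa\le C_*|\dot\tau|\,\tau^{-3/2-2\gamma}. \tag{8.2}$$
By (T2), the jump of $v$ at $t_1$ is at most $C_*\tau(t_1)^{-3/4}$ in the same norm.

**The control parameter.** We need a bound on $\mathfrak b$ which does not contain $C_*$. Let $\mathfrak a_i=C\mu A^2\tau_i^{-1/2}$, and let $\mathbb 1_i$ be the indicator that $y$ or $y'$ lies in tube $i$. In Lemma 3.1 take
$$q_0=\sum_i\mathfrak a_i\min\big(1,|\kappa_iz|^{-1}\big)\mathbb 1_i,\qquad q_1=\sum_i\kappa_i\mathfrak a_i\min\big(1,|\kappa_iz|^{-1}\big)\mathbb 1_i .$$
A diagonal term contributes $O(\kappa_i^\alpha\mathfrak a_i^2)$ to $\mathfrak b$. A product of two terms $i<j$ is supported in $|z|\gtrsim L_i$, and contributes $O(\kappa_i^\alpha\mathfrak a_i\mathfrak a_j\tau_i^{-1-\alpha})$. Hence, for $k_1$ large,
$$\mathfrak b\le CN\mu^2\,|\dot\tau|/\tau. \tag{8.3}$$

**The error.** Let $w$ solve (2.3) with $w(t_0)=v(t_0)$, and put $u=w-v$. Define
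$$\mathcal E^2=A^{-4}\kappa^3\big(\mathcal Q(u)+\kappa^{-8}\|\partial_y^4u\|_{L^2}^2\big).$$
For $t\ge-1$ we replace $\mathcal Q(u)$ by $\|u\|_{L^2}^2$, and use (3.1) with $\mathfrak B=O(1)$. We claim that on $[t_0,t_2]$
$$\mathcal E\le k_1^{-M'}\tau^{-1/2-\gamma}. \tag{8.4}$$

Assume (8.4) up to some time. Then $\mathfrak a\le C_*\tau^{-1/2}$ in Lemma 3.1.

Consider first the linear terms. By Proposition 7.1 and (3.1), the parenthesis in $\mathcal E^2$ grows at a rate at most $\lambda+O(\varepsilon^6+\kappa^{\alpha-1})$; for the derivative term the rate is $9\lambda-8\lambda$. The prefactor is a multiple of $A^{-1}$, and decays at the rate $\lambda+O(\varepsilon^6)$. By (8.1), the sum of these rates has bounded integral.

Next consider the nonlinear terms.

- The term $P(\mathfrak a+\mathfrak a^2)$ in (3.2) has integral $o(1)$ as $\varepsilon\to0$, since $\tau\gtrsim\rho^{-\alpha}\min(1,|t|)$.
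- The term $\kappa^\alpha\mathfrak ae$ is at most $|\dot\tau|\tau^{-1-\gamma}$ if $M'$ is large.
- By (3.3), the additional terms containing $F$ in Proposition 7.1(3) contribute the rate $O(\varepsilon)(C_*|\dot\tau|/\tau+P\mathfrak a)$.

Using (8.3) and (5.2), we conclude that errors grow between times $t'<t$ by a factor at most $C(\tau(t')/\tau(t))^{\gamma/4}$.

The factor $\varepsilon^{-11}$ in front of $\mathcal R$ occurs only for $t\le-1$, where it is at most $\tau^{\gamma/4}$. Duhamel's formula, (8.2), the bound on the jump at $t_1$ and (T4) now give
$$\mathcal E\le\Big(C_*\tau(t_1)^{-\gamma/2}+O(k_1^{-M'-1})+o_{\varepsilon\to0}(1)\Big)\tau^{-1/2-\gamma}.$$
Since $\tau(t_1)\gtrsim k_1^{Q'}$, this improves (8.4). The claim follows, and $w$ is smooth on $[t_0,t_2]$.

**Overturning.** After rescaling, $w(t_2)$ differs from $V(-1)$ by at most $k_N^{-10}$ in $H^4$, provided $M'$ is large. By Proposition 6.1 and Lemma 5.2, the solution stays smooth up to $t=0$, where its turning angle exceeds $\Theta$. On all of $[t_0,0]$ it lies within $O(\varepsilon)$ of the unit circle.

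**Size of the datum.** By (4.3), packet $i$ has $L^2$ norm $O(\rho^2\kappa_i^{1/2})$. Thus
$$\|w(t_0)\|_{H^s}\le C_*\rho^{2-(\alpha+2\eta)(s+1/2)}\le C_*\rho^{\eta}=o(\varepsilon).$$
The chart is uniformly smooth and $s>3/2$. So the initial curve is a smooth radial graph with $\|h_0\|_{H^s}=O(\varepsilon)$. By (8.1), the elapsed time is less than $\|h_0\|_{H^s}^{-6}$ for small $\varepsilon$, also in the original unit of time.

**Genericity.** Let $\mathcal U_{s,n}$ be the set of $\alpha$ for which the conclusion of the theorem holds with $\delta=1/n$ and $\Theta=n$. We have shown that it contains $\alpha(\varepsilon)$ for small $\varepsilon$. Hence it is dense in $I_s=\big(0,\frac{2}{s+1/2}\big)$.

It is also open. Take a solution corresponding to $\alpha\in\mathcal U_{s,n}$, and use it as a front for the equation with a nearby exponent $\alpha'$. Then $\mathfrak f\to0$ in every Sobolev norm as $\alpha'\to\alpha$. Estimate (3.1) and Lemma 3.1 with $v=0$ show that the solution with the same datum exists on $[0,T]$ and converges in $H^4$. All the required inequalities are strict, so they persist.

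By Baire's theorem, the set
$$\mathcal A=\bigcap_{s\in\mathbb Q,\ s>3/2}\ \bigcap_{n\ge2}\Big(\mathcal U_{s,n}\cup\big((0,1)\setminus\overline{I_s}\big)\Big)$$
is a dense $G_\delta$. A general $s$ is handled by taking a larger rational exponent below $\frac2\alpha-\frac12$.

Finally, let $T_*$ be the first time at which the turning angle reaches $\pm\pi/2$. Before $T_*$ the boundary is a radial graph and $h$ is smooth. As $t\uparrow T_*$ we have $\|h_x\|_{L^\infty}\to\infty$. ∎

## Appendix A. The resonant coefficient

**Lemma A.1.** *There is a real-analytic function $B\not\equiv0$ on $(0,1)$ with the following property. Suppose that $B(\alpha_*)\neq0$, $j_1\to\infty$ and $j_2/j_1\to2^{1/\alpha_*}$. Then the coefficient $\mathsf b$ in Step 3 of Proposition 7.1, evaluated at $\alpha_0$, is non-zero for $j_1$ large.*

*Proof.* Formulas (2.1) and (2.2) also hold in the polar chart $\sqrt{1+2r}\,e^{ix}$. There $G(r)=G(0)(1+2r)^{1-\alpha/2}$, with $G'(0)=m(0)-m(1)$. The kernel is
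$$C_\alpha^{-1}\big[(\mathsf R-\mathsf R')^2+4\mathsf R\mathsf R'\sin^2(z/2)\big]^{-\alpha/2},\qquad\mathsf R=\sqrt{1+2r},\quad \mathsf R'=\sqrt{1+2r'} .$$
Using $m(0)=\frac{2-\alpha}\alpha m(1)$, the quadratic term is
$$\Psi_2=\mathfrak s_0f^2-\tfrac\alpha2f\,m(D)f-\tfrac\alpha4m(D)(f^2),\qquad\mathfrak s_0=\tfrac{2+\alpha}4m(1)>0 .$$

Rescale lengths by $j_1$ and time by $j_1^\alpha$, and put $\mathfrak s=\mathfrak s_0j_1^{-\alpha}$. Expand the kernel in the monomials $r^ar'^{a'}(r-r')^{2l}|2\sin\frac z2|^{-\alpha-2l}$. After rescaling, each such monomial carries a factor $j_1^{-a-a'}$. For $l\ge1$ the remaining integrals converge to their flat counterparts. For $l=0$ they give the multiplier $j_1^{1-\alpha}m(j_1p)$, which is bounded except at $p=0$.

Denote by $\Psi_n$ and $U_n$ the terms of degree $n$. On the harmonics which occur below, we obtain
$$\Psi_2=\mathfrak sf^2+o(\mathfrak s),\qquad U_1=-2\mathfrak sf+o(\mathfrak s),\qquad U_3=o(\mathfrak s),$$
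$$\Psi_3\to-\frac{\alpha}{6C_\alpha}\int\frac{(f(x+z)-f(x))^3}{|z|^{2+\alpha}}dz,\qquad U_2\to-\frac{\alpha}{2C_\alpha}\int\frac{(f(x+z)-f(x))^2}{|z|^{2+\alpha}}dz .$$

Consider three waves of unit amplitude, with wave numbers $(p_1,p_2,p_3)=(\varrho,-1,-1)$ and frequencies $(\omega_1,\omega_2,\omega_3)=(2,-1,-1)$. The coefficient $\mathsf b$ is a non-zero multiple of the trilinear coefficient $W_{123}$ of the averaged velocity. Put
$$\Sigma=\varrho-2,\qquad\hat p_k=\Sigma-p_k,\qquad\mathsf e(p)=|p|^{1+\alpha},\qquad\Delta(p,p')=\mathsf e(p+p')-\mathsf e(p)-\mathsf e(p'),$$
and $\mathsf T=\mathsf e(\Sigma)-\sum_k\mathsf e(\hat p_k)+\sum_k\mathsf e(p_k)$. We use the identity
$$C_\alpha^{-1}\int(\cos pz-1)|z|^{-2-\alpha}dz=-\frac{\mathsf e(p)}{\alpha(1+\alpha)} .$$
For $\{i,j,k\}=\{1,2,3\}$, the Lindstedt equations give, to leading order,
$$f_{ij}=\frac{-2\mathfrak s\,\hat p_k}{\omega_k+\omega^\flat(\hat p_k)},\qquad f_{123}=-\frac{\Sigma^{1-\alpha}\mathsf T}{1+\alpha}.$$
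The velocity has coefficients
$$U_{(k)}=-2\mathfrak s,\qquad U_{ij}=\frac{\Delta(p_i,p_j)}{1+\alpha},\qquad U_{123}=-2\mathfrak sf_{123}+\sum_k\frac{\Delta(\hat p_k,p_k)}{1+\alpha}f_{ij}.$$
In the averaging step, $\beta_{(k)}=U_{(k)}/(i\omega_k)$ and $\beta_{ij}=-U_{ij}/(i\omega_k)$ to leading order. Therefore
$$W_{123}=U_{123}+\sum_kU_{(k)}U_{ij}\frac{\hat p_k-p_k}{\omega_k}+o(\mathfrak s)=\frac{2\mathfrak s}{1+\alpha}\big(B(\alpha_*)+o(1)\big),$$
where
$$B(\alpha)=\Sigma^{1-\alpha}\mathsf T-\sum_k\frac{\hat p_k\,\Delta(\hat p_k,p_k)}{\omega_k+\omega^\flat(\hat p_k)}-\sum_k\frac{(\hat p_k-p_k)\,\Delta(p_i,p_j)}{\omega_k}.$$

Since $\varrho>2$, no denominator vanishes and no wave number changes sign. So $B$ is analytic on $(0,1)$. At $\alpha=\frac12$ we have $p=(4,-1,-1)$, and the three expressions in $B$ equal, in order,
$$10\sqrt2-6\sqrt6,\qquad6\sqrt6+14\sqrt2-12\sqrt3-14,\qquad78-24\sqrt3-6\sqrt2 .$$
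Hence $B(\frac12)=2\sqrt2+36\sqrt3-12\sqrt6-64<-28$. ∎
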